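\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

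\begin{document}

\title[Modules with a finite-dimensional weight space]{Simple modules with one finite-dimensional weight space over Witt superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{m,n}$ be the Witt superalgebra in $m\ge 1$ invertible even variables and $n\geq 0$ odd variables. Xue and L\"u classified its simple modules all of whose weight spaces for the Cartan subalgebra of $W_{m,0}$ are finite-dimensional. We classify the simple modules in which at least one nonzero weight space is finite-dimensional, and we allow weights to be taken for the full Cartan subalgebra of $W_{m,n}$. Each of these modules is a quotient of a tensor module, or is the simple quotient of a module parabolically induced from a quotient of a tensor module over a Levi subalgebra. For $n\ge1$ we also show that a simple weight module is either supported in a half-space, or dense with all weight spaces infinite-dimensional.
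\end{abstract}

\maketitle

\noindent{\em Keywords:} Witt superalgebra, weight module, mixed module, tensor module, parabolic induction

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The ground field is $\C$, modules over superalgebras carry a $\Z_2$-grading, and $U(\mathfrak g)$ is the enveloping algebra of $\mathfrak g$.

Fix $m\in\N$ and $n\in\Z_+$. The Witt superalgebra $W=W_{m,n}$ consists of the superderivations of $A_{m,n}=\C[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes\bigwedge(\xi_1,\dots,\xi_n)$. Put $d_i=t_i\frac{\partial}{\partial t_i}$ and $\partial_j=\frac{\partial}{\partial\xi_j}$. Weights can be taken for either of the subalgebras
$$D=\Span\{d_1,\dots,d_m\},\qquad H=D\oplus\Span\{\xi_1\partial_1,\dots,\xi_n\partial_n\}.$$
Finite-dimensionality of weight spaces is a weaker condition for $H$ than for $D$.

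Mathieu \cite{M1} determined the simple $W_{1,0}$ modules whose weight spaces are all finite-dimensional. Billig and Futorny \cite{BF} did the same for $W_{m,0}$, using the description of supports by Mazorchuk and Zhao \cite{MZ2}. For $W_{m,n}$ and $D$-weights the problem was solved by Xue and L\"u \cite{XL}, and independently by Billig, Futorny, Iohara and Kashuba \cite{BFIK}. The answer consists of quotients of tensor modules and modules of highest weight type. For $H$-weights, Yousofzadeh \cite{Y} recently proved that nontrivial simple modules with uniformly bounded multiplicities are quotients of tensor modules. Vector fields on affine spaces and superspaces are treated in \cite{GS,CLX}.

These results assume that every weight space is finite-dimensional. For the Virasoro algebra, Mazorchuk and Zhao \cite{MZ1} showed that one nonzero finite-dimensional weight space forces all the others to be finite-dimensional; see \cite{ZX} for the Neveu--Schwarz algebra. This fails for $W_{m,0}$ with $m\ge2$. There are then mixed simple modules, and \cite[Conjecture 16]{MZ2} predicts that they are supported in half-spaces.

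We classify the simple $W_{m,n}$ modules having just one nonzero finite-dimensional weight space, for all $m,n$, with no boundedness assumption and no restriction on that weight. The main result is Theorem \ref{mainH}, for $H$-weights. Apart from quotients of tensor modules, the modules which occur are induced along total preorders of $\Z^{m+n}$ from Lie algebras $W_{r,0}\ltimes A_{r,0}\fk$, with $0\le r<m$ and $\fk$ reductive. Theorem \ref{mainD} is the version for $D$-weights. It has a parameter $0\le r\le m$, and the modules of \cite{XL} are exactly those with $r\ge m-1$. For $n=0$ it confirms the prediction above for modules with a nonzero finite-dimensional weight space.

The proof has three main ingredients. A rigidity property (Lemma \ref{rigid}) attaches a preorder on $\Z^m$ to every simple weight module. An exchange property of supports (Lemma \ref{exchange}), which resembles the one used in discrete convex analysis \cite{Mu}, controls the odd variables. Lemma \ref{transfer} carries annihilation by differentiators from one line of weights to its neighbours. Differentiators and covers are due to Billig and Futorny \cite{BF} and were adapted to $W_{m,n}$ in \cite{XL,BFIK}. We also use a computation from \cite{MZ1}, and the dichotomy between injective and locally nilpotent root vectors familiar from \cite{Fe,DMP}.

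Section 2 fixes notation and collects facts on $W_{1,0}$. Section 3 deals with differentiators. In Section 4 we describe the simple modules over Levi subalgebras which are annihilated by differentiators, see Theorem \ref{tensor}. Section 5 studies supports. The classification and the statement on half-spaces (Theorem \ref{half}) are proved in Section 6.

\section{Preliminaries}

Let $\ft$ be either $D$ or $H$; we treat both cases together. A {\it weight module} is a module on which $\ft$ is diagonalizable. Its {\it weights} are the elements of $\Supp M=\{\mu\in\ft^*\mid M_\mu\ne0\}$, and $M_S=\bigoplus_{\mu\in S}M_\mu$ for $S\subseteq\ft^*$. Dimensions take values in $\Z_+\cup\{\infty\}$. A weight $\mu$ is {\it finite} if $0<\dim M_\mu<\infty$.

Suppose that some subspace of $H$ has a nonzero finite-dimensional joint eigenspace in a simple $W$ module $M$. Then $H$ has an eigenvector, so $H$ is diagonalizable on $M$ and there is a finite $H$-weight. The parity of a root vector is determined by its $H$-weight. Hence a simple module on which $H$ is diagonalizable remains simple when the grading is forgotten.

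Let $e_i,\eps_j$ be the basis dual to $d_i,\xi_j\partial_j$. The root lattice is $Q=\Z^m$ if $\ft=D$, and $Q=\Z^m\oplus\Z^n$ if $\ft=H$. For $\mu\in\ft^*$ let $\bar\mu\in\C^n$ be its component along the $\eps_j$, with $\bar\mu=0$ if $\ft=D$. Put $\deg\mu=\sum_j\bar\mu_j$ and
$$\Phi=\{\eps_i-\eps_j\mid 0\le i\ne j\le n\},\qquad\text{where }\eps_0=0.$$

A {\it preorder} on a lattice is a submonoid $P$ such that $P\cup-P$ is the whole lattice. Its {\it kernel} $P_0=P\cap-P$ is a direct summand. We write $\mu\ge\mu'$ if $\mu-\mu'\in P$, and $\mu>\mu'$ if $\mu-\mu'\in P\setminus P_0$. A preorder on $Q$ gives a decomposition $W=\fn^-\oplus W_{P_0}\oplus\fn^+$. If $X$ is a simple weight $W_{P_0}$ module, let $\fn^+$ act on it by zero. The induced $W$ module has a unique simple quotient $L(P,X)$, which contains $X$ as a sum of weight spaces and is trivial exactly when $X$ is. Conversely, if a simple weight module $M$ has a maximal weight $\mu$, then $X=M_{\mu+P_0}$ is simple and $M\cong L(P,X)$.

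A {\it standard Levi subalgebra} is a subalgebra
$$\fl=W_{r,s}\ltimes A_{r,s}\fk,\qquad 0\le r\le m,$$
of the following kind. If $\ft=D$, then $s=n$ and $\fk=\Span\{d_{r+1},\dots,d_m\}$. If $\ft=H$, then $0\le s\le n$, a partition of $\{s+1,\dots,n\}$ into blocks $B_k$ is given, and
$$\fk=\Span\{d_{r+1},\dots,d_m\}\oplus\bigoplus\nolimits_k\Span\{\xi_i\partial_j\mid i,j\in B_k\}.$$
In both cases $\fl=W_\Lambda$, where $\Lambda$ is the group generated by the roots of $\fl$. We call such subgroups $\Lambda$ {\it standard}.

A {\it monomial automorphism} of $W$ is one induced by $t^\alpha\mapsto t^{B\alpha}$, $\xi_j\mapsto t^{\alpha_j}\xi_{\pi(j)}$, with $B\in {\rm GL}_m(\Z)$, $\alpha_j\in\Z^m$ and $\pi$ a permutation. For $\ft=D$ we use only ${\rm GL}_m(\Z)$. The twist of $M$ by an automorphism $\theta$ is written $M^\theta$.

\begin{lemma}\label{normal}
A subgroup of $\Z^n$ generated by elements of $\Phi$ is a direct summand. If $\Lambda$ is a direct summand of $Q$ and $\bar\Lambda$ is generated by elements of $\Phi$, then a monomial automorphism makes $\Lambda$ standard.
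\end{lemma}
\begin{proof}
Such a subgroup is generated by the $\eps_i-\eps_j$ with $i,j$ in the same block of a partition of $\{0,\dots,n\}$, so it is a direct summand. Choose $B$ moving $\Lambda\cap\Z^m$ to $\Z^r$, and $\pi$ moving the block of $0$ to $\{0,\dots,s\}$. A section $\bar\Lambda\to\Lambda$ extends to a section $\Z^n\to Q$, and this determines the $\alpha_j$.
\end{proof}

Write $\Delta_1,\dots,\Delta_{r+s}$ for $d_1,\dots,d_r,\partial_1,\dots,\partial_s$. For $\lambda\in\C^r$, let $A_{r,s}(\lambda)$ be $A_{r,s}$ with $d_i$ acting as $d_i+\lambda_i$. Let $V$ be a $\gl(r,s)\oplus\fk$ module. As in \cite[Section 3]{XL}, the {\it tensor module} over $\fl$ is $\Gamma(\lambda,V)=A_{r,s}(\lambda)\otimes V$, with the action
$$a\Delta_p\mapsto a\Delta_p\otimes1+\sum_q(-1)^{(|a|+1)|\Delta_q|}\Delta_q(a)\otimes E_{qp},\qquad ay\mapsto a\otimes y\quad(a\in A_{r,s},\ y\in\fk).$$
Let $\ft'\subseteq\ft$ be spanned by the $d_i$ with $i>r$ and, if $\ft=H$, by all $\xi_j\partial_j$. It acts on $V$, with $\xi_j\partial_j$ acting as $E_{r+j,r+j}$ for $j\le s$. If $V$ is a sum of finite-dimensional $\ft'$-weight spaces, then $\Gamma(\lambda,V)$ has finite-dimensional weight spaces.

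Now let $0\ne\gamma\in\Z^m$ and $z=t^\gamma$. For homogeneous $x,y\in W$ we have
\begin{equation}\label{br}
[z^ax,z^by]=z^{a+b}\big([x,y]+bz^{-1}x(z)y-(-1)^{|x||y|}az^{-1}y(z)x\big).
\end{equation}
For $h\in\ft$ put $n_h(x)=z^{-1}x(z)h$. This operator commutes with $z$ and preserves root spaces, and
\begin{equation}\label{ad}
\ad(z^jh)=z^j(\ad h-jn_h),\qquad n_hn_{h'}=\gamma(h')n_h.
\end{equation}
Taking $j=1$ and $h$ generic gives
\begin{equation}\label{surj}
[W_\gamma,W_\beta]=W_{\beta+\gamma}\qquad(\beta\in Q,\ \beta\ne0,\gamma).
\end{equation}

If $\gamma(h)=1$, the elements $L_j=z^jh$ satisfy $[L_i,L_j]=(j-i)L_{i+j}$ and span a subalgebra $\fv=\fv(\gamma,h)\cong W_{1,0}$. On a {\it line} $M_{\mu+\Z\gamma}$, the weight spaces are the eigenspaces of $L_0$. Let $T(a,b)$ be the $\fv$ module with basis $\tau_k$, $k\in\Z$, and action $L_j\tau_k=(a+k+jb)\tau_{j+k}$. Put $\bar T=T(0,0)/\C\tau_0$. We use two known facts.

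\begin{lemma}\label{vir}
{\rm (1)} \cite{M1} A simple weight $\fv$ module with bounded multiplicities is trivial, $\bar T$, or a simple $T(a,b)$. In each case it is a quotient of some $T(a,b)$. Thus a weight module supported on one coset of $\Z$, with multiplicities at most $N$, has length at most $2N$.

{\rm (2)} {\rm (Kac's determinant formula \cite{KR})} A Verma module over $\fv$ whose highest weight is not a rational number is simple.
\end{lemma}

A nonzero weight vector $v$ is {\it smooth} for $(\gamma,h)$ if, for some $k\in\N$, we have $L_{kj}v=0$ for all large $j$. It is {\it proper} if $L_0v\ne0$. For $p\in\N$, the subalgebra generated by $L_p$ and $L_{p+1}$ contains all $L_j$ with $j$ large. The next lemma is a quantitative form of the computations in \cite[Section 2]{MZ1}.

\begin{lemma}\label{MZ}
Let $Y$ be a weight $\fv$ module without proper smooth vectors, and let $B$ be the sum of its submodules isomorphic to $\bar T$. Then

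{\rm (1)} $\dim Y_a\le2\dim Y_{a+1}$ for $a\ne0,-1$;

{\rm (2)} $\dim(Y/B)_{-k}\le4\dim Y_0$ for $k\in\N$.
\end{lemma}
\begin{proof}
Let $a\ne0$, let $v\in Y_a$ satisfy $L_1v=L_{-1}L_2v=0$, and put $w=L_2v$. From $L_1v=0$ we get $(L_1^3-6L_2L_1+6L_3)w=0$. Applying $L_{-1}$ gives $6a(L_1^2-2L_2)w=0$. Applying $L_{-1}$ again gives $(a+1)L_1w=0$. If $a\ne-1$, then $L_3v=L_1w=0$. So $L_jv=0$ for $j\ge3$, and $v=0$. This proves (1).

Now let $a=-1$, put $w'=L_{-2}w$, and assume also that $L_1w'=0$. Applying $L_{-2}$ to $(L_1^2-2L_2)w=0$ gives $L_2w'=-w$. Let $\fs=\Span\{L_0,L_{\pm1}\}$. There is an $\fs$-homomorphism $\iota:\bar T\to Y$ with $\iota(\tau_1)=w$ and $\iota(\tau_{-1})=w'$. The formula $c(x,\tau)=x\iota(\tau)-\iota(x\tau)$ defines an $\fs$-homomorphism $(\fv/\fs)\otimes\bar T\to Y$. It vanishes on $L_{-2}\otimes\tau_1$ and $L_2\otimes\tau_{-1}$, which generate all $L_j\otimes\tau_k$ with $jk<0$. For $ik>0$, put $x=L_i$, $y=L_{i+k}$ and $\tau=\tau_{-i}$ in the identity
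$$c([x,y],\tau)=xc(y,\tau)-yc(x,\tau)+c(x,y\tau)-c(y,x\tau).$$
It reduces to $c(L_i,\tau_k)=0$. So $\iota$ is a $\fv$-homomorphism, and $w'\in B$. Since $L_1$ and $L_2$ annihilate $v+w'$, we get $v=-w'\in B$. The three conditions imposed on $v$ take values in $Y_0$, so $\dim(Y/B)_{-1}\le3\dim Y_0$.

Finally let $k\ge2$, and let $v\in Y_{-k}$ satisfy $L_kv=0$ and $L_{k-1}v\in B$. Choose $b\in B_{-k}$ with $L_{k-1}b=L_{k-1}v$. Then $L_{k-1}$ and $L_k$ annihilate $v-b$, so $v=b$. This proves (2).
\end{proof}

\section{Differentiators}

In this section $\gamma$, $z$ and $\fv=\fv(\gamma,h)$ are fixed, and $\fa=\C[z^{\pm1}]\ft$. The letters $E,F,E_i$ denote graded subspaces of $W$ stable under $z^{\pm1}$ and $n_h$. Then $E_1\otimes\dots\otimes E_k$ is a module over $\C[z_1^{\pm1},\dots,z_k^{\pm1}]$. Put $z_{ij}=z_i-z_j$. A polynomial $p$ {\it cancels} a multilinear expression in $x_i\in E_i$ if the associated linear map vanishes on $p(E_1\otimes\dots\otimes E_k)$. Such polynomials form an ideal.

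Let $\Omega^N(E,F)$ be the image of $z_{12}^N(E\otimes F)$ in $U(W)$. It is spanned by the differentiators
$$\sum_{i=0}^N(-1)^i\binom Ni(z^{-i}x)(z^iy),\qquad x\in E,\ y\in F.$$
We always take $N\ge2$. Formula \eqref{br} has the following consequences.
\begin{itemize}
\item[(D1)] $z_{12}^2$ cancels $[x_1,x_2]$. Hence $\Omega^N(E,F)=\Omega^N(F,E)$.
\item[(D2)] If $[x,E]\subseteq E'$ and $[x,F]\subseteq F'$, then $[x,\Omega^{N+1}(E,F)]\subseteq\Omega^N(E',F)+\Omega^N(E,F')$.
\item[(D3)] The bracket sends $z_{12}(x\otimes z^jh)$ to $-z^{j+1}(1+n_h)x$. Since $n_h^2=n_h$, this defines a surjection $E\otimes\fv\to E$ which turns both $z_1$ and $z_2$ into $z$.
\end{itemize}

Part (1) below is a version of \cite[Lemma 3.9]{XL}. Parts (2) and (3) go back to \cite[Section 3]{BF}; we include short proofs.

\begin{lemma}\label{diff}
{\rm (1)} Let $Y$ be a subspace of a module. If $\Omega^N(\fv,F)$ annihilates $Y$ and $EY$, then $\Omega^{N+2}(E,F)Y=0$. In particular, if $\Omega^N(\fv,\fv)Y=0$ and $EY\subseteq Y$, then $\Omega^{N+4}(E,E)Y=0$.

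{\rm (2)} If $\Omega^N(\fv,\fv)$ annihilates the $\fv$ modules $Y'\subseteq Y$ and $Y/Y'$, then $\Omega^{4N}(\fv,\fv)Y=0$.

{\rm (3)} If $Y$ is a weight $\fv$ module with $\dim Y_a\le N$ for all $a\ne0$, then $\Omega^{N'}(\fv,\fv)Y=0$ for some $N'$ depending only on $N$.
\end{lemma}
\begin{proof}
(1) For $x_1\in E$, $x_2\in\fv$ and $x_3\in F$, the polynomial $z_{23}^N$ cancels $[x_1,x_2x_3]$ on $Y$. By (D1), $z_{23}^Nz_{13}^2$ cancels $[x_1,x_2]x_3$. Now apply (D3).

(2) On $Y$, the polynomial $(z_{12}z_{34})^N$ cancels $x_1x_2x_3x_4$, and $(z_{13}z_{24})^N$ cancels $x_1x_3x_2x_4$. Their product cancels $x_1[x_2,x_3]x_4$. By (D3) and relabelling, $(z_{12}z_{13})^{2N}$ cancels $x_2x_1x_3$ and $x_3x_1x_2$. By (D1) it cancels $x_1x_2x_3$ and $x_1x_3x_2$, hence also $x_1[x_2,x_3]$. Apply (D3) again.

(3) The vectors of $Y_0$ annihilated by $L_{\pm1},L_{\pm2}$ form a trivial submodule, and the quotient has multiplicities at most $4N$. The space $\Omega^3(\fv,\fv)$ annihilates every $T(a,b)$. So the claim follows from (2) and Lemma \ref{vir}(1).
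\end{proof}

For $\beta\in Q$ put $E_\beta=W_{\beta+\Z\gamma}=\C[z^{\pm1}]\otimes W_\beta$.

\begin{lemma}\label{transfer}
Let $\cB,\cB'\subseteq Q$. Let $M$ be a weight module over a subalgebra containing $\fa$ and all $E_\beta$, $E_{-\beta'}$ with $\beta\in\cB$, $\beta'\in\cB'$. Put $Z=M_{\zeta+\Z\gamma}$ and $Y_\beta=M_{\zeta-\beta+\Z\gamma}$. Assume that
\begin{itemize}
\item[(a)] none of $\beta$, $\beta'$, $\zeta-\beta-\beta'$ lies in $\C\gamma$, for $\beta\in\cB$ and $\beta'\in\cB'$;
\item[(b)] $\Omega^N(\fa,\fa)Y_\beta=0$ for $\beta\in\cB\cup\cB'$;
\item[(c)] $Z=\sum_{\beta\in\cB}E_\beta Y_\beta$, and no nonzero vector of $Z$ is annihilated by all $E_{-\beta'}$, $\beta'\in\cB'$.
\end{itemize}
Then $\Omega^{N'}(\fv,\fv)Z=0$ for some $N'$ depending only on $N$.
\end{lemma}
\begin{proof}
Fix $\beta\in\cB$ and $\beta'\in\cB'$. Put $\nu=\zeta-\beta$, $\beta_2=-\beta'$ and $\beta_3=\beta$. By (a), there is $J\in\ft$ with $\gamma(J)=0$ on which $\beta$, $\beta'$ and $\nu-\beta'$ are nonzero. Let
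$$\cR=\C[z_1^{\pm1},\dots,z_4^{\pm1}],\qquad \cF=\fa\otimes E_{-\beta'}\otimes E_\beta\otimes\fa.$$
Let $\Psi:\cF\to\Hom(Y_\beta,Y_{\beta'})$ be given by the product $x_1x_2x_3x_4$, and let $\cI\subseteq\cR$ be the ideal of polynomials cancelling it. We will show that a bounded power of $z_{34}$ lies in $\cI$.

Let $f=\sum_jp_ju^j\in\cR[u]$ and $y\in\ft$. For $k=1,3$ define a map $\Psi_k(f,y)$ on $\cF$ as follows: given $\phi$, insert $z^jy$ after the $k$-th factor of $p_j\phi$, multiply out, and sum over $j$. By (b), $\Psi_1(f,y)=0$ if $(u-z_1)^N$ divides $f$, and $\Psi_3(f,y)=0$ if $(u-z_4)^N$ divides $f$. By \eqref{ad}, $\Psi_1(f,y)-\Psi_3(f,y)=\Psi\circ\Theta(f,y)$, where
$$\Theta(f,y)=\sum_{i=2,3}\Big(\gamma(y)\sum_jz_i^j\,\mathsf D_i\circ p_j+\beta_i(y)f(z_i)-f'(z_i)n_{y,i}\Big).$$
Here $\mathsf D_i=z_i\,\partial/\partial z_i$, $f'=u\,\partial f/\partial u$, and $n_{y,i}$ is $n_y$ acting on the $i$-th factor. Put $q(u)=(u-z_1)^N(u-z_4)^N$ and $\delta=z_{23}$. Then $\Psi\circ\Theta(f,y)=0$ whenever $q$ divides $f$.

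\smallskip
{\it Step 1: $\delta^3q(z_3)^3\in\cI$.} Take $f=(u-z_2)q$. Then $\Theta(f,J)$ is the sum of $-\beta(J)\delta q(z_3)$ and an $\cR$-linear operator with cube zero, because $n_J^2=0$. So its image contains $\delta^3q(z_3)^3\cF$.

\smallskip
{\it Step 2: $q(z_3)^8\in\cI$.} Take $f=(u-z_3)q$. Then
\begin{align*}
\Theta(f,h)&=\delta q(z_2)(\mathsf D_2+\beta_2(h))-f'(z_2)n_{h,2}-z_3q(z_3)(1+n_{h,3}),\\
\Theta(f,J)&=\beta_2(J)\delta q(z_2)-f'(z_2)n_{J,2}-z_3q(z_3)n_{J,3},
\end{align*}
and $f'(z_2)\equiv z_3q(z_3)$ modulo $\delta$. The sum $\mathcal N$ of the images of these two operators lies in $\ker\Psi$, and it is stable under $z_1,z_3,z_4$.

Write $\cF=\cR\otimes F$ with $F=\ft\otimes W_{-\beta'}\otimes W_\beta\otimes\ft$. Let $F_0,F_1,F_2$ be the eigenspaces of $n_{h,2}+n_{h,3}$ in $F$. Since $n_hn_J=0$ and $n_Jn_h=n_J$, each $n_{J,i}$ maps $F_l$ into $F_{l-1}$. Put
$$\cF^k=\bigoplus\nolimits_l\delta^{\max(k+l,0)}\cR\otimes F_l,$$
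so that $\cF^{-2}=\cF$ and $\cF^3\subseteq\delta^3\cF$. The operator $\Theta(f,h)$ preserves this filtration and acts on $\cF^k/\cF^{k+1}$ as $(k-1)z_3q(z_3)$. The operator $\Theta(f,J)$ induces a map $\cF^0/\cF^1\to\cF^1/\cF^2$. Identifying both spaces with $(\cR/\delta\cR)\otimes F$, this map is
$$q(z_3)\big(\beta_2(J)-z_3(n_{J,2}+n_{J,3})\big),$$
and its second factor is invertible. Therefore $q(z_3)\cF^k\subseteq\mathcal N+\cF^{k+1}$ for every $k$. So $q(z_3)^5\cF\subseteq\mathcal N+\delta^3\cF$, and Step 1 gives the claim.

\smallskip
{\it Step 3: a bounded power of $z_{34}$ lies in $\cI$.} Put $g=(u-z_1)^N(u-z_3)^2$, $c=g(z_4)$ and $f=c^N-(c-g)^N$. Then $g$ divides $f$, and $f\equiv c^N$ modulo $(u-z_4)^N$. Hence $\Psi_1(f,J)=0$ and $\Psi_3(f,J)=\nu(J)\Psi\circ c^N$, and the term $i=3$ of $\Theta(f,J)$ vanishes. Thus
$$\Psi\circ\big(p-f'(z_2)n_{J,2}\big)=0,\qquad\text{where }p=\nu(J)c^N-\beta'(J)f(z_2).$$
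So $p^2\in\cI$. Since $p\equiv(\nu-\beta')(J)c^N$ modulo $z_{24}$, we have $c^{3N}\in(p^2,z_{24}^2)$. Moving $x_4$ next to $x_1$ by (D1) and using (b) shows that $cz_{24}^2\in\cI$. Hence $c^{3N+1}\in\cI$. Together with Step 2, this shows that bounded powers of $z_{14}z_{34}$ and $z_{13}z_{34}$ lie in $\cI$. Their difference is $z_{34}^2$. So $z_{34}^{N_1}\in\cI$ for some $N_1\ge N$ depending only on $N$.

\smallskip
We have proved that $\fa E_{-\beta'}\Omega^{N_1}(E_\beta,\fa)Y_\beta=0$ for all $\beta,\beta'$. Consider the $\fa$ submodule
$$Z'=\{v\in Z\mid \fa E_{-\beta'}v=0\text{ for all }\beta'\in\cB'\}.$$
If $\omega\in\Omega^{N_1+1}(\fv,\fv)$ and $x\in E_\beta$, then $\omega xY_\beta=[\omega,x]Y_\beta\subseteq\Omega^{N_1}(E_\beta,\fa)Y_\beta$. So $\omega Z\subseteq Z'$ by (c). If $\omega\in\Omega^3(\fv,\fv)$, $y\in E_{-\beta'}$ and $v\in Z'$, then $y\omega v=\omega yv+[y,\omega]v=0$, since $[y,\omega]\in\Omega^2(\fa,E_{-\beta'})$. So $\omega Z'=0$ by (c). Lemma \ref{diff}(2) completes the proof.
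\end{proof}

\section{Simple differentiable modules over Levi subalgebras}

Let $\fl=W_\Lambda=W_{r,s}\ltimes R\fk$ be a standard Levi subalgebra, where $R=A_{r,s}$. For $1\le i\le r$, write $\fv_i$ and $\Omega_i^N$ for the objects attached to $(\gamma,h)=(e_i,d_i)$. A subspace $Y$ of an $\fl$ module is {\it differentiable} if there is an $N$ with $\Omega_i^N(\fv_i,\fv_i)Y=0$ for all $i\le r$. For $r=0$ the condition is empty.

Suppose that $E,F$ are stable under all $t^\alpha$ with $\alpha\in\Z^r$, and that $\Omega_i^N(E,F)Y=0$ for all $i$. For $x\in E$ and $y\in F$, the operator $(t^\alpha x)(t^{-\alpha}y)$ on $Y$ is then polynomial in $\alpha$, of degree less than $N$ in each variable. So it is a combination of its values on $\{0,\dots,N-1\}^r$. We refer to this as {\it interpolation}.

\begin{lemma}\label{extreme}
Let $X$ be a simple weight $\fl$ module, let $P$ be a preorder on $\Lambda$ with $\Z^r\subseteq P_0$, and let $\mu$ be a maximal weight of $X$. If $X'=X_{\mu+P_0}$ is differentiable, then so is $X$.
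\end{lemma}
\begin{proof}
Write $\fl=\fn^-\oplus\fl'\oplus\fn^+$ according to $P$. By Lemma \ref{diff}(1), $\Omega_i^N(\fl',\fl')X'=0$ for some $N$ and all $i$. Let $\mathcal J$ be the kernel of the multiplication $R\otimes R\to R$. It is generated by the elements $t_i\otimes1-1\otimes t_i$ and $s$ odd elements. Put $l=rN+s+1$, and let $\Omega$ be the image of $\mathcal J^l(\fl\otimes\fl)$ in $U(\fl)$. Then $\Omega$ is stable under $\ad\fl$, and
$$\sum\nolimits_i\Omega_i^l(\fl,\fl)\subseteq\Omega\subseteq\sum\nolimits_i\Omega_i^N(\fl,\fl).$$
An element of $\Omega$ with weight in $P_0$ lies in $\sum_i\big(\Omega_i^N(\fl',\fl')+\Omega_i^N(\fn^-,\fn^+)\big)$, so it annihilates $X'$. Hence the submodule $\Omega X=U(\fl)\Omega X'=U(\fn^-)\Omega X'$ meets $X'$ trivially. It is therefore zero.
\end{proof}

For $\ft=H$, the function $\deg$ defines gradings $\fl=\bigoplus_{k\ge-1}\fl_k$ and $X=\bigoplus_cX^c$. Here $X^c$ is the $c$-eigenspace of $\sum_j\xi_j\partial_j$. The subalgebra $\fl_{-1}$ is odd and abelian.

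\begin{lemma}\label{odd}
Let $\ft=H$ and $s\ge1$, and let $X$ be a simple weight $\fl$ module. If some nonzero $X^c$ is differentiable, then $X$ is differentiable and has a highest or a lowest nonzero component.
\end{lemma}
\begin{proof}
If $r=0$, then $\fl_{-1}$ is finite-dimensional, and a lowest component exists by the PBW theorem. Let $r\ge1$. With $z=t_1$, $h=d_1$ and $j\le s$, formula \eqref{br} gives
$$[z\xi_jh,x]-[\xi_jh,zx]=-z\xi_j(1+n_h)x.$$
Hence $\fl_1$ generates $\fl_{>0}$. By simplicity and the PBW theorem, $X^{c\pm k}=\fl_{\pm1}^kX^c$, and no nonzero vector of $X^{c\pm1}$ is annihilated by $\fl_{\mp1}$. Apply Lemma \ref{transfer} to the lines of $X^{c\pm1}$, with $\cB$ the roots of $\fl_{\pm1}$ and $-\cB'$ the roots of $\fl_{\mp1}$. As $\deg(\zeta-\beta-\beta')=c\mp1$, we find that $X^{c+1}$ is differentiable if $c\ne1$, and that $X^{c-1}$ is differentiable if $c\ne-1$.

If $c\in\{-1,0\}$, we move upwards. Either we reach a highest component, and Lemma \ref{extreme} applies, or we reach $c=1$. So we may assume that $c\ne0,-1$. Then $X^c$ and $X^{c-1}$ are differentiable, and $X^c=\fl_0X^c$.

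Two applications of Lemma \ref{diff}(1) give an $N$ with $\Omega_i^N(\fl_{-1},\fl_0)X^c=0$ for all $i$. We enlarge $N$ so that also $\Omega_i^N(\fv_i,\fv_i)X^c=0$. Consider the products $x_1\cdots x_kx_{k+1}$ on $X^c$, with $x_1,\dots,x_k\in\fl_{-1}$ and $x_{k+1}\in\fl_0$. The first $k$ factors anticommute, so each $z_{j,k+1}^N$ cancels this product, in every direction $e_i$. By interpolation, $x_1,\dots,x_k$ may be taken in a fixed finite-dimensional subspace of $\fl_{-1}$. Hence $X^{c-k}=0$ for large $k$.

The case $k=2$ also gives $\Omega_i^{2N}(\fl_{-1},\fl_{-1})X^c=0$. By (D2), the elements of $\Omega_i^{2N+2}(\fv_i,\fv_i)$ and all their iterated commutators with $\fl_{-1}$ annihilate $X^c$. So these elements annihilate every $X^{c-k}$. The lowest component is thus differentiable, and Lemma \ref{extreme} applies.
\end{proof}

\begin{lemma}\label{finite}
If a simple differentiable weight $\fl$ module $X$ has a finite weight $\lambda$, then all its weights are finite.
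\end{lemma}
\begin{proof}
By Lemma \ref{diff}(1), $\Omega_i^N(\fl,\fl)X=0$ for some $N$ and all $i$. Fix $\mu$. The space $X_\mu$ is spanned by the images of $X_\lambda$ under monomials $(t^{\alpha_1}y_1)\cdots(t^{\alpha_k}y_k)$ of weight $\mu-\lambda$. Here $\alpha_j\in\Z^r$, and the $y_j$ run over the finitely many basis vectors of $\fl$ not involving any $t_i$ as a coefficient. Interpolation in two adjacent factors changes only one of the sums $\alpha_j+\dots+\alpha_k$. So all these sums with $j\ge2$ may be taken in a fixed finite set. Then all factors lie in a finite set $S$, independent of $k$.

By Dickson's lemma, every sufficiently large multiset in $S$ of total weight $\mu-\lambda$ contains a nonempty submultiset of weight zero. Modulo shorter monomials, these factors can be moved to the right, where their product preserves $X_\lambda$. By induction on $k$, finitely many monomials suffice.
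\end{proof}

The next proof follows the cover method of \cite{BF} and \cite[Section 3]{XL}.

\begin{theorem}\label{tensor}
Let $X$ be a nontrivial simple differentiable weight $\fl$ module with a finite weight. Then $X$ is a quotient of some $\Gamma(\lambda,V)$, where $V$ is a simple $\gl(r,s)\oplus\fk$ module which is a sum of finite-dimensional $\ft'$-weight spaces.
\end{theorem}
\begin{proof}
An $R\fl$ module is an $\fl$ module with an associative action of $R$ satisfying the Leibniz rule. The cover
$$\hat X=(\fl\otimes X)\Big/\Big\{\sum x_j\otimes v_j\ \Big|\ \sum(ax_j)v_j=0\text{ for all }a\in R\Big\}$$
is an $R\fl$ module, with $R$ acting on the first factor, and it maps onto $\fl X=X$. Choose $N$ with $\Omega_i^N(\fl,\fl)X=0$ for all $i$. In $\hat X$ we have
\begin{equation}\label{cov}
\sum_j(-1)^j\binom Nj\,t_i^{-j}x\otimes(t_i^jy)v=0\qquad(x,y\in\fl,\ v\in X).
\end{equation}
Since $X=\fl X$, interpolation shows that $\hat X$ is the image of $F\otimes X$ for a finite-dimensional subspace $F\subseteq\fl$. By Lemma \ref{finite}, $\hat X$ has finite-dimensional weight spaces.

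Fix a weight $\mu$ of $X$. Among the $R\fl$ submodules of $\hat X$ mapping onto $X$, choose one whose $\mu$-weight space has least dimension and generates it. Divide it by its largest $R\fl$ submodule mapping to zero. The result is a simple $R\fl$ module $Z$ mapping onto $X$.

The $t_i$ are invertible on $Z$, and the $\xi_j,\partial_j$ generate a matrix algebra. So $Z=R(\lambda)\otimes V$ as a module over $R$ and the $\Delta_p$, for some $\lambda\in\C^r$. Let $\fm\subset R$ be the ideal of the point $o$ where $t_i=1$ and $\xi_j=0$. Then $V\cong Z/\fm Z$ is a module over $\fp=\fm W_{r,s}\ltimes R\fk$, with finite-dimensional $\ft'$-weight spaces.

For $x=\sum a_p\Delta_p+x'\in\fl$ with $x'\in R\fk$, the operator $\rho(x)=x-\sum a_p\circ\Delta_p$ on $Z$ supercommutes with $R$. It is therefore determined by its restriction $V\to R\otimes V$. The value of this restriction at $o$ is the action of $x-\sum a_p(o)\Delta_p\in\fp$ on $V$. Since $[\Delta_p,\rho(x)]=\rho([\Delta_p,x])$, all its Taylor coefficients at $o$ are likewise given by the action of $\fp$. Thus $Z$ is determined by $\lambda$ and the $\fp$ module $V$. Moreover, every $\fp$ submodule $V'$ gives a submodule $R\otimes V'$, so $V$ is simple.

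By \eqref{cov} and \eqref{br}, the operator $\sum_j(-1)^j\binom Nj t_i^{-j}\circ(t_i^jy)$ vanishes on $\hat X$. Hence $(1-t_i)^N\fl$ annihilates $V$, and so does $\fm^k\fl$ for large $k$. The element
$$\mathcal E=\sum_{i\le r}(t_i-1)\frac{\partial}{\partial t_i}+\sum_{j\le s}\xi_j\partial_j$$
commutes with $\ft'$, so it has an eigenvector in $V$, say with eigenvalue $c$. It is diagonalizable on $\fp/\fm^k\fl$ with eigenvalues in $\Z_+$, and the positive part is the image of the ideal $\fp_1=\fm^2W_{r,s}+\fm\fk$. So its eigenvalues on the submodule $\fp_1V$ lie in $c+\N$, which forces $\fp_1V=0$. Thus $V$ is a module over $\fp/\fp_1=\gl(r,s)\oplus\fk$. The fibre of $\Gamma(\lambda,V)$ at $o$ is the same $\fp$ module, so $Z\cong\Gamma(\lambda,V)$.
\end{proof}

\section{Supports of simple modules}

In this section $M$ is a nontrivial simple $W$ module on which $H$ is diagonalizable. Weights are taken for $\ft$, and $\Supp M\subseteq\lambda+Q$. Let $M^\vee=\bigoplus_\mu M_\mu^*$ be the restricted dual.

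\begin{lemma}\label{rigid}
Suppose that one of $M$, $M^\vee$ has a proper smooth vector for $(\gamma,h)$. Then the other has no smooth vector for $(\gamma,h)$, and it receives no nonzero $\fv$-homomorphism from any $T(a,b)$.
\end{lemma}
\begin{proof}
Let $\cF$ be a tensor product of copies of the adjoint module $W$ and at most one $T(a,b)$. Each factor carries an invertible operator $z_i$, namely multiplication by $z$ or the shift $\tau_l\mapsto\tau_{l+1}$. On $\cF$ we have $L_j=\sum_i(a_i+jb_i)z_i^j$, with operators $a_i,b_i$ independent of $j$. Write $\prod_i(u-z_i^k)^2=\sum_pc_pu^p$. Then $\sum_pL_{k(j+p)}c_p=0$, and $c_0$ is invertible. By descending induction, a functional $f$ on $\cF$ with $f\circ L_{kj}=0$ for all large $j$ has this property for all $j\in\Z$.

Let $v\in M$ and $\phi\in M^\vee$ be smooth, with a common $k$. Applying this to $f(x)=\phi(xv)$ on all tensor powers of $W$, we get
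$$\phi(L_{kj}xv)=\phi(xL_{kj}v)\qquad(x\in U(W),\ j\in\Z).$$
Replace $x$ by $x(L_0-a)$, where $L_0v=av$. This gives $\phi(U(W)L_{kj}v)=0$ for $j\ne0$, so $L_{kj}v=0$ by simplicity. Then $L_0v=0$, and the case $j=0$ gives $L_0\phi=0$. So neither vector is proper.

If $v\in M$ is smooth and $\iota:T(a,b)\to M^\vee$ is nonzero, take $f(\tau\otimes x)=\iota(\tau)(xv)$. Then $f(L_j(\tau\otimes x))=-\iota(\tau)(xL_jv)$, and we get $L_0v=0$. If $\phi\in M^\vee$ is smooth and $\iota:T(a,b)\to M$ is nonzero, take $f(x\otimes\tau)=\phi(x\iota(\tau))$. Then $f(L_j(x\otimes\tau))=\phi(L_jx\iota(\tau))$, and we get $L_0\phi=0$.
\end{proof}

Let $P_M$ be the set of $\gamma\in\Z^m$ for which there is $C\in\N$ with
$$\dim M_{\mu+k\gamma}\le C\dim M_\mu\qquad\text{whenever }k\in\N,\ \mu\in\lambda+Q,\ \mu\ne0,\ \mu+k\gamma\ne0.$$
Call $\gamma\ne0$ {\it neutral} if neither $M$ nor $M^\vee$ has a proper smooth vector for $(\gamma,h)$ or $(-\gamma,-h)$, for any $h$.

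\begin{lemma}\label{order}
{\rm (1)} $P_M$ is a preorder on $\Z^m$. If $\gamma>0$ for it, then $M$ has a proper smooth vector for some pair $(\gamma,h)$.

{\rm (2)} If $\gamma$ is neutral, then $\pm\gamma\in P_M$, with $C=2$.

{\rm (3)} If some line $M_{\mu+\Z\gamma}$ is nonzero and its weights other than $0$ have bounded multiplicities, then $\gamma$ is neutral.
\end{lemma}
\begin{proof}
If $\gamma\ne\gamma'$, one of $\mu+k\gamma$ and $\mu+k\gamma'$ is nonzero. It follows that $P_M$ is closed under addition. Suppose that $\dim M_{\mu-k\gamma}>2\dim M_\mu$ with $\mu,\mu-k\gamma\ne0$. Take any $h$ with $\gamma(h)=1$ on which $\mu$ and $\mu-k\gamma$ are nonzero. Lemma \ref{MZ}(1), applied to $\fv(k\gamma,h/k)$, gives a proper smooth vector in $M$ for $(\gamma,h)$. In the same way, an inequality $\dim M_{\mu'+k'\gamma}>2\dim M_{\mu'}$ with $\mu',\mu'+k'\gamma\neq 0$ gives one in $M^\vee$. A generic $h$ serves for both, so by Lemma \ref{rigid} the two inequalities cannot hold together. This proves (1) and (2).

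In (3), if the line contains an infinite-dimensional $M_0$, then both it and its restricted dual contain a trivial $\fv$ submodule. Otherwise both have bounded multiplicities and finite length. In either case both contain a nonzero quotient of some $T(a,b)$, and Lemma \ref{rigid} applies.
\end{proof}

In the next two lemmas, inequalities refer to $P_M$, and $G$ is a subgroup of $\Z^m$.

\begin{lemma}\label{cosets}
Let $\mu\ne0$ be a finite weight. The weights $\mu'\ne0$ in $\mu+G$ with $\mu'\ge\mu$ lie in finitely many cosets of $G_0=G\cap(P_M)_0$.
\end{lemma}
\begin{proof}
We first show that, for $\gamma>0$,
\begin{equation}\label{van}
M_{\mu+j\gamma}=0\quad\text{for all large }j.
\end{equation}
Choose $h$ as in Lemma \ref{order}(1). Put $Y(j)=M_{\mu+j\gamma}$ and $Y=\bigoplus_jY(j)$. We have $\dim Y(j)\le N$ for some $N$ and all large $j$. Let $Y'$ be the $\fv$ submodule of vectors annihilated by all $L_j$ with $j$ large. It contains the common kernel of $L_j$ and $L_{j+1}$ for each $j\in\N$, so $Y/Y'$ has multiplicities at most $2N$. If $Y/Y'\ne0$, its restricted dual gives a nonzero homomorphism $T(a,b)\to M^\vee$, contrary to Lemma \ref{rigid}. So $Y=Y'$.

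Fix $p$ such that $Y(p)$ and $Y(p-1)$ are finite-dimensional. For large $j$ we have $L_jY(p)=L_{j+1}Y(p-1)=0$. Then every functional on $Y(p+j)$ is annihilated by $L_j$ and $L_{j+1}$. By Lemma \ref{rigid} it is zero, which proves \eqref{van}.

We may assume that $G\ne G_0$. Suppose that $G/G_0$ has a least positive element, represented by $\gamma$. By \eqref{van} and the definition of $P_M$, the weights in question lie in finitely many cosets $\mu+j\gamma+G_0$.

Otherwise $G/G_0$ is densely ordered. Suppose that $\mu+\gamma_0\ne0$ is a weight, with $0<\gamma_0\in G$. For any $K\in\N$ there is $\gamma\in G$ with $0<K\gamma\le\gamma_0$ and $\mu\notin\C\gamma$, because $G\cap\C\mu$ is cyclic. Then $\mu+K\gamma$ is a weight. By \eqref{van}, the line $M_{\mu+\Z\gamma}$ has a top weight $\mu+K'\gamma$ with $K'\ge K$. Choose $h$ with $\gamma(h)=1$ and $\mu(h)\notin\mathbb Q$. By Lemma \ref{vir}(2), a vector of this top weight generates a Verma module, so $\dim M_\mu\ge K$. This is false for large $K$. Hence all the weights in question lie in $\mu+G_0$.
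\end{proof}

The weight $0$ needs a separate argument.

\begin{lemma}\label{zero}
Suppose that $0\in\lambda+Q$ and $\dim M_0<\infty$.

{\rm (1)} If $\gamma>0$, then $\dim M_\gamma<\infty$.

{\rm (2)} Suppose that $\dim M_\gamma=\infty$ for all nonzero $\gamma\in G$. Then all such $\gamma$ are neutral. If $\gamma$ is primitive in $G$ and $\fv=\fv(\gamma,h)$, then $\Omega^N(\fv,\fv)M_G=0$ for some $N$.
\end{lemma}
\begin{proof}
If $M$ has a proper smooth vector for $(\gamma,h)$, then Lemma \ref{rigid} and Lemma \ref{MZ}(2), applied to $M^\vee_{\Z\gamma}$, give $\dim M_\gamma\le4\dim M_0$. If $M^\vee$ has one, we similarly get $\dim M_{-\gamma}\le4\dim M_0$. This proves (1) and the first claim of (2).

Let $Y=M_{\Z\gamma}$, and let $B$ be as in Lemma \ref{MZ}. The class of $\bar T$ is invariant under $L_j\mapsto-L_{-j}$. So part (2) of that lemma, applied to $(\gamma,h)$ and $(-\gamma,-h)$, shows that $Y/B$ has bounded multiplicities. By Lemma \ref{diff}, $\Omega^{N_0}(\fa,\fa)Y=0$ for some $N_0$.

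Let $\alpha\in G\setminus\Z\gamma$ and $Z=M_{\alpha+\Z\gamma}$. By \eqref{surj}, the subalgebra generated by $E_{-\alpha}$ contains $W_{-2\alpha}=[W_{-\alpha+\gamma},W_{-\alpha-\gamma}]$, and then all $W_{-k\alpha}$ with $k\in\N$. Since $\alpha$ is neutral and $0\notin\alpha+\Z\gamma$, no nonzero vector of $Z$ is annihilated by $E_{-\alpha}$. Likewise no nonzero functional on a weight space of $Z$ is annihilated by $E_\alpha$, so $Z=E_\alpha Y$. Lemma \ref{transfer}, with $\zeta=\alpha$ and $\cB=\cB'=\{\alpha\}$, now gives an $N$ independent of $\alpha$.
\end{proof}

We turn to the directions $\eps_j$. For $b\in\Z^n$, let $b_+$ have coordinates $\max(b_j,0)$. Inequalities in $\Z^n$ are meant coordinatewise.

\begin{lemma}\label{exchange}
Let $\mu,\mu'$ be weights, put $b=\bar\mu'-\bar\mu$, and suppose that $b_i<0$. There is $\eta\in Q$ such that $\mu+\eta$ and $\mu'-\eta$ are weights and $-\eps_i\le\bar\eta\le b_+-\eps_i$. In particular, in no coordinate do $\bar\eta$ and $b-\bar\eta$ have opposite signs.
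\end{lemma}
\begin{proof}
Choose a shortest product $x_1\cdots x_p$ of root vectors which induces a nonzero map $M_\mu\to M_{\mu'}$. Reordering the factors changes this map only by a sign. Let $\beta_k$ be the weight of $x_k$, and put $\beta_K=\sum_{k\in K}\beta_k$. Then $\mu+\beta_K$ and $\mu'-\beta_K$ are weights for every $K\subseteq\{1,\dots,p\}$.

Take $K$ maximal with $\bar\beta_K\ge-\eps_i$; the empty set satisfies this inequality. Suppose that the $l$-th coordinate of $\bar\beta_K$ exceeds that of $b_+-\eps_i$. Then it exceeds $b_l$, so some $\bar\beta_k$ with $k\notin K$ has negative $l$-th coordinate. A root of $W$ with this property satisfies $\bar\beta_k\ge-\eps_l$. Hence $k$ can be added to $K$, a contradiction. So $\eta=\beta_K$ is as required.
\end{proof}

\begin{lemma}\label{balance}
{\rm (1)} Given weights $\mu_1,\dots,\mu_k$, there are weights $\mu_1',\dots,\mu_k'$ with the same sum such that all coordinates of all differences $\bar\mu_p'-\bar\mu_q'$ lie in $\{0,\pm1\}$. In particular, if $\sum_p\bar\mu_p=k\bar\mu$ with $\mu\in\lambda+Q$, then $\bar\mu_p'=\bar\mu$ for all $p$.

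{\rm (2)} If $\mu,\mu'$ are weights, then $\mu'-\mu$ is a sum of elements $\eta$ such that $\mu+\eta$ is a weight and $\bar\eta\in\Phi\cup\{0\}$.
\end{lemma}
\begin{proof}
(1) Among the $k$-tuples of weights with the given sum, take one minimizing $\sum_p\|\bar\mu'_p-\bar\lambda\|^2$ for the Euclidean norm. Suppose that $b=\bar\mu_q'-\bar\mu_p'$ has $b_i\le-2$. Replacing $(\mu_p',\mu_q')$ by $(\mu_p'+\eta,\mu_q'-\eta)$, with $\eta$ from Lemma \ref{exchange}, lowers this quantity by $2(\bar\eta,b-\bar\eta)>0$. This is a contradiction.

(2) Use induction on $\sum_j|b_j|$, where $b=\bar\mu'-\bar\mu$. If $b\notin\Phi\cup\{0\}$, then $b_+$ or $(-b)_+$ has coordinate sum at least $2$. Lemma \ref{exchange}, applied to $(\mu',\mu)$ or $(\mu,\mu')$, gives $\mu'-\mu=\eta+\eta'$, where $\mu+\eta$ and $\mu+\eta'$ are weights. Here $\bar\eta$ and $\bar\eta'$ are nonzero and nowhere of opposite signs, so the induction hypothesis applies to both.
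\end{proof}

\begin{lemma}\label{top}
Let $\mu$ be a maximal weight for a preorder $P$ on $Q$, and let $\gamma\in\Z^m$ be positive for $P$. Then $M_\mu$ embeds in $\Hom(W_{-\gamma},M_{\mu-\gamma})$.
\end{lemma}
\begin{proof}
Suppose that $0\ne v\in M_\mu$ and $W_{-\gamma}v=0$. For $\beta\in P_0$ we have $W_{\beta+\gamma}v=0$, and $W_\beta=[W_{-\gamma},W_{\beta+\gamma}]$ by \eqref{surj}. So $W_{P_0}v=0$, and $M\cong L(P,\C v)$ is trivial, a contradiction.
\end{proof}

\section{Main result}

Until the end of Lemma \ref{even}, $M$ is a nontrivial simple weight $W$ module with a finite weight. Consider the pairs $(\lambda,P)$, where $P$ is a preorder on $Q$ and $\lambda$ is a finite weight which is maximal for $P$. Such pairs exist, since $P=Q$ is allowed. Choose one for which $P_0$ has the least rank, and put
$$\Lambda=P_0,\qquad G=\Lambda\cap\Z^m,\qquad\fl=W_\Lambda,\qquad X=M_{\lambda+\Lambda}.$$
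Then $X$ is a nontrivial simple $\fl$ module and $M\cong L(P,X)$. All weights of $X$ are maximal. So if Lemma \ref{exchange} or Lemma \ref{balance} is applied to weights of $X$, the resulting weights are again weights of $X$. For $\mu\in\Supp X$, let $C_\mu$ be the monoid generated by $\Supp X-\mu$.

\begin{lemma}\label{min}
Let $\mu$ be a weight of $X$.

{\rm (1)} If $\mu$ is finite, then $C_\mu$ is a subgroup of finite index in $\Lambda$, and $\bar\Lambda$ is generated by elements of $\Phi$. If moreover $\beta\in\Lambda$ and $\bar\beta=\eps_i-\eps_j$ with $1\le i\ne j\le n$, then $\mu+\beta+G$ contains a weight.

{\rm (2)} Suppose that $\mu$ is maximal among the weights in $\mu+G$ for some preorder on $G$, and that $\gamma\in G$ is positive for this preorder. Then $\dim M_\mu=\dim M_{\mu-\gamma}=\infty$.
\end{lemma}
\begin{proof}
Suppose that some $\beta\in\Lambda$ has no positive multiple in $C_\mu$. By Zorn's lemma, there is a maximal submonoid $C$ of $\Lambda$ which contains $C_\mu$ and is disjoint from $\N\beta$. If neither $\eta$ nor $-\eta$ were in $C$, we would have $k\beta\in C+p\eta$ and $k'\beta\in C-p'\eta$ with $k,k',p,p'\in\N$. Then $(p'k+pk')\beta\in C$, which is false. So $P'=(P\setminus\Lambda)\cup(-C)$ is a preorder on $Q$. For it, $\mu$ is maximal, $\beta$ is positive, and the kernel has smaller rank than $\Lambda$. Hence $\mu$ is not finite.

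(1) By the above, every element of $\Lambda$ has a positive multiple in $C_\mu$. So $C_\mu$ is a subgroup of finite index. By Lemma \ref{balance}(2), $\bar C_\mu$ is generated by elements of $\Phi$. It is then a direct summand of $\Z^n$ by Lemma \ref{normal}, so it equals $\bar\Lambda$.

Write $\eps_i-\eps_j=\sum_p(\bar\mu_p-\bar\mu)$ with $\mu_p\in\Supp X$, and apply Lemma \ref{balance}(1). Then either one of the summands is $\eps_i-\eps_j$, or two of them are $\bar\mu_p-\bar\mu=\eps_i$ and $\bar\mu_q-\bar\mu=-\eps_j$. In the second case, Lemma \ref{exchange} for $(\mu_p,\mu_q)$ and the index $j$ gives $\bar\eta=-\eps_j$. So $\mu_p+\eta$ is the required weight.

(2) If $k\gamma\in C_\mu$ with $k\in\N$, then by Lemma \ref{balance}(1), $k\gamma$ is a sum of elements $\mu'-\mu$ with $\mu'$ a weight in $\mu+G$. This contradicts the maximality of $\mu$. So the first paragraph applies with $\beta=\gamma$, and $\dim M_\mu=\infty$. Lemma \ref{top}, applied to $P'$, gives $\dim M_{\mu-\gamma}=\infty$.
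\end{proof}

By Lemma \ref{normal}, after twisting $M$ by a monomial automorphism we may assume that $\fl=W_{r,s}\ltimes A_{r,s}\fk$ is standard. Then $G=\Z^r$.

\begin{lemma}\label{slice}
{\rm (1)} Suppose that $G\ne0$. If a coset of $G$ contains a weight of $X$, then all its nonzero elements are weights, and they are either all finite or all not finite.

{\rm (2)} If $\mu$ is a finite weight of $X$, then $M_{\mu+G}$ is differentiable.
\end{lemma}
\begin{proof}
We may assume that $G\ne0$. We claim that $G\subseteq(P_M)_0$. Suppose not, and order $G$ by $P_M$.

Assume first that $X$ has a finite weight $\mu\ne0$. By Lemma \ref{cosets}, some weight $\mu'\ge\mu$ is maximal among the weights in $(\mu+G)\setminus\{0\}$. It is finite by the definition of $P_M$. By Lemma \ref{min}(2), it is not maximal among all weights in $\mu+G$. So $0$ is a maximal weight in this coset, and $0>\mu'$. Lemma \ref{min}(2), applied to $0$ and $\gamma=-\mu'$, gives $\dim M_{\mu'}=\infty$, a contradiction.

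Assume next that $0$ is the only finite weight of $X$. Then Lemma \ref{zero}(1) gives $M_\gamma=0$ for all positive $\gamma\in G$. This again contradicts Lemma \ref{min}(2), and the claim is proved.

By Lemma \ref{min}(2), applied to any total order on $G$, the weight $0$ cannot be the only weight in its coset. Together with the claim, this gives (1).

Let $\mu$ be finite, and suppose that the nonzero elements of $\mu+G$ are finite. By the claim and Lemma \ref{order}(3), all nonzero $\gamma\in G$ are neutral. By Lemma \ref{order}(2), the multiplicities on $(\mu+G)\setminus\{0\}$ are bounded, and Lemma \ref{diff}(3) applies. In the remaining case $\mu=0$, and Lemma \ref{zero}(2) applies.
\end{proof}

\begin{lemma}\label{even}
The module $X$ is differentiable. If $\ft=H$, then $s=0$ and the root vectors of $\fk$ act injectively on $X$.
\end{lemma}
\begin{proof}
For $\ft=D$ we have $\Lambda=G$, so this is Lemma \ref{slice}(2). Let $\ft=H$. Consider a root $\beta=\alpha+\eps_i-\eps_j$ of $\fl$, with $\alpha\in G$ and $1\le i\ne j\le n$. Put $e=t^\alpha\xi_i\partial_j$ and $f=t^{-\alpha}\xi_j\partial_i$. These generate a copy of $\mathfrak{sl}_2$ and are $\ad$-nilpotent. So each of them is either injective or locally nilpotent on $M$. We show that both are injective.

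Suppose not. Choose a finite weight $\mu$ of $X$. If $G\ne0$, Lemma \ref{slice}(1) lets us assume that $\mu$ is not a nonzero multiple of $\beta$. Changing the sign of $\beta$ if necessary, we may assume that $e$ is locally nilpotent, and that either $f$ is injective, or $f$ is locally nilpotent and $\mu([e,f])\ge0$. In both cases $f^k:M_{\mu+k\beta}\to M_\mu$ is injective for all $k\ge0$.

If infinitely many of these spaces were nonzero, infinitely many would contain a nonzero vector annihilated by $e$. The Casimir element would then have infinitely many eigenvalues on $M_\mu$. So there is a last weight $\mu'=\mu+k\beta$ with $k\ge0$, and it is finite. By Lemma \ref{min}(1), the coset $\mu'+\beta+G$ contains a weight, although $\mu'+\beta$ is not one. Hence $G\ne0$, and $\mu'+\beta=0$ by Lemma \ref{slice}(1). This contradicts the choice of $\mu$.

Thus multiplicities are invariant under translation by all such roots $\beta$. Put $c=\deg\lambda$. If such roots exist, they generate $\Lambda\cap\ker\deg$, so $X^c$ has constant finite multiplicities. If none exist, then $X^c=M_{\lambda+G}$. In both cases $X^c$ is differentiable, by Lemma \ref{diff}(3) or Lemma \ref{slice}(2).

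If $s\ge1$, then Lemmas \ref{odd} and \ref{finite} give a finite weight $\mu$ in a highest or lowest component of $X$. Then $\deg$ does not change sign on $C_\mu$, which contradicts Lemma \ref{min}(1). So $s=0$ and $X=X^c$.
\end{proof}

\begin{theorem}\label{mainH}
Let $m\in\N$ and $n\in\Z_+$, and let $M$ be a nontrivial simple $W_{m,n}$ module on which $H$ is diagonalizable. Then $M$ has a nonzero finite-dimensional $H$-weight space if and only if it is isomorphic to one of the following.

{\rm (1)} A simple quotient of $\Gamma(\lambda,V)$, where $\lambda\in\C^m$ and $V$ is a simple $\gl(m,n)$ module which is a sum of finite-dimensional weight spaces for $\Span\{E_{m+j,m+j}\mid 1\le j\le n\}$.

{\rm (2)} A module $L(P,X)^\theta$, where $\theta$ is a monomial automorphism, $P$ is a preorder on $\Z^m\oplus\Z^n$ such that $W_{P_0}=W_{r,0}\ltimes A_{r,0}\fk$ is standard with $0\le r<m$, and $X$ is a simple quotient of $\Gamma(\lambda,V_1\otimes V_2)$. Here $\lambda\in\C^r$, $V_1$ is a finite-dimensional simple $\gl(r)$ module, and $V_2$ is a simple weight $\fk$ module with finite-dimensional weight spaces on which all root vectors act bijectively.
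\end{theorem}
\begin{proof}
The modules in (1), and the modules $X$ in (2), have finite-dimensional weight spaces. So the condition is sufficient.

Conversely, take $\ft=H$ and apply the construction above. By Lemma \ref{even}, $s=0$ and $X$ is differentiable. If $r=m$, the twist needed is only a permutation of the $\xi_j$, which preserves the family (1). In this case $M$ is differentiable by Lemma \ref{extreme}, and Theorem \ref{tensor} for $\fl=W$ gives (1).

If $r<m$, Theorem \ref{tensor} makes $X$ a quotient of $\Gamma(\lambda,V)$ for a simple $\gl(r)\oplus\fk$ module $V$. Its $\ft'$-weight spaces are finite-dimensional $\gl(r)$ modules. So $V=V_1\otimes V_2$ with $V_1,V_2$ simple and $V_1$ finite-dimensional. A root vector of $\fk$ which is locally nilpotent on $V_2$ would be locally nilpotent on $X$. By Lemma \ref{even}, all root vectors are therefore injective on $V_2$. Since its weight spaces are finite-dimensional, they are bijective.
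\end{proof}

\begin{remark}
The modules $V_2$ are known from Mathieu's classification \cite{M2}. The proof shows that the modules in (1) also have the form (2) with $r=m$. Different data in Theorem \ref{mainH} can give isomorphic modules, and we do not list these coincidences.
\end{remark}

\begin{theorem}\label{mainD}
Let $m\in\N$ and $n\in\Z_+$, and let $M$ be a nontrivial simple $W_{m,n}$ module on which $D$ is diagonalizable. Then $M$ has a nonzero finite-dimensional $D$-weight space if and only if $M\cong L(P,X)^\theta$. Here $\theta\in{\rm GL}_m(\Z)$, $P$ is a preorder on $\Z^m$ with kernel $\Z^r$ for some $0\le r\le m$, and $X$ is a simple quotient of $\Gamma(\lambda,V)$, for some $\lambda\in\C^r$ and some finite-dimensional simple $\gl(r,n)\oplus\C^{m-r}$ module $V$.

The preorder $P$ coincides with $P_{L(P,X)}$, so $r$ is determined by $M$. All $D$-weight spaces of $M$ are finite-dimensional if and only if $r\ge m-1$. In particular, this always holds for $m=1$.
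\end{theorem}
\begin{proof}
Take $\ft=D$. The first assertion follows from Lemma \ref{even} and Theorem \ref{tensor}, since $\ft'=\fk$ is central and so acts on $V$ by scalars.

Now let $M=L(P,X)$. As $X$ has bounded multiplicities, Lemma \ref{order} gives $\Z^r\subseteq(P_M)_0$. Let $\gamma$ be positive for $P$, and let $\mu$ be a weight of $X$. By Lemma \ref{top}, both $\mu$ and $\mu-\gamma$ are weights, and one of them is nonzero. No $\mu+k\gamma$ with $k\in\N$ is a weight. Hence $-\gamma\notin P_M$. This proves that $P=P_M$.

If $r\le m-2$, the ordered group $\Z^m/\Z^r$ is not cyclic, so it has an infinite interval $[0,\gamma]$. Fix a weight $\mu\ne0$. Enlarging $\gamma$, we may assume that $\mu-\gamma\ne0$. All nonzero elements between $\mu-\gamma$ and $\mu$ are weights, so $\dim M_{\mu-\gamma}=\infty$ by Lemma \ref{cosets}.

If $r=m$, then $M=X$ has finite-dimensional weight spaces. If $r=m-1$, the same is true by the PBW theorem when $m=1$. When $m>1$ it follows from \cite[Lemma 5.4]{XL} (see \cite{BZ} for $n=0$), which states that for a kernel of corank one, $L(P,X)$ has finite-dimensional weight spaces exactly when $X$ has bounded multiplicities.
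\end{proof}

The cases $r=m$ and $r=m-1$ of Theorem \ref{mainD} are the two families in the main theorem of \cite{XL}. Our last result also allows the finite-dimensional weight space to be zero.

\begin{theorem}\label{half}
Let $m,n\in\N$, and let $M$ be a simple $W_{m,n}$ module on which $H$ is diagonalizable, with a weight $\lambda$. Then either $\dim M_\mu=\infty$ for every $\mu\in\lambda+Q$, or some nonzero homomorphism $Q\to\mathbb R$ is bounded above on $\Supp M-\lambda$.
\end{theorem}
\begin{proof}
Suppose that there is no such homomorphism. Then $M$ is nontrivial. It has no finite weight, since Lemma \ref{even} would give a preorder $P\ne Q$ with a maximal weight, and such a $P$ lies in a half-space. The convex hull of $\Supp M$ is the real affine span of $\lambda+Q$. So every point of $\lambda+Q$ is the average of finitely many weights, with repetitions allowed. By Lemma \ref{balance}(1), these weights can be taken in the same coset of $\Z^m$ as that point.

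Suppose that $M_\mu=0$ for some $\mu\ne0$ in $\lambda+Q$. Using the preorder $P_M$, choose $\mu'\ne0$ with $\mu'\ge\mu$, and with $\mu'\ge0$ if $0\in\mu+\Z^m$. Every weight in $(\mu+\Z^m)\setminus\{0\}$ is strictly less than $\mu'$. So $\mu'$ is not an average of weights in this coset, a contradiction. Hence $\dim M_\mu=\infty$ for all $\mu\ne0$ in $\lambda+Q$.

It remains to exclude the case where $0\in\lambda+Q$ and $M_0=0$. If $n\ge2$, then $\xi_1\partial_2$ and $\xi_2\partial_1$ both have nonzero kernels, so both are locally nilpotent. Then $M_{\eps_1-\eps_2}\ne0$ forces $M_0\ne0$. If $n=1$, then $M^0=M_{\Z^m}$ is differentiable by Lemma \ref{zero}(2). By Lemma \ref{odd}, $\deg$ is then bounded on one side on $\Supp M$, contrary to our assumption.
\end{proof}

\end{document}
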